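\documentclass[final,3p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{hidelinks}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator\supp{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\begin{frontmatter}

\title{A short proof of blow-up for a weakly coupled system of semilinear wave
equations with scattering damping and mixed nonlinear terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the blow-up results and lifespan
estimates of Palmieri-Takamura for two wave equations with summable damping
coefficients, coupled through $|v|^q$ and $|\partial_t u|^p$. The subcritical
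case and the three critical cases are treated with a single pair of functionals.
A Hardy-type inequality leads to a differential system for this pair with no
logarithmic loss, and the lifespan estimates follow by bounding a weighted
supremum. No iteration scheme, Kato-type lemma or hypergeometric function is
needed. The critical estimates, which were originally proved without damping,
are obtained for the damped system as well.
\end{abstract}

\begin{keyword}
Semilinear weakly coupled system \sep Blow-up \sep Lifespan \sep
Scattering damping \sep Critical curve \sep Hardy's inequality

\MSC[2020] 35L71 \sep 35B44 \sep 35L05
\end{keyword}

\end{frontmatter}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{align}\label{system}
\begin{cases}
u_{tt}-\Delta u+b_1(t)u_t=|v|^q, & x\in\R^n,\ t>0,\\
v_{tt}-\Delta v+b_2(t)v_t=|\partial_t u|^p, & x\in\R^n,\ t>0,\\
(u,u_t,v,v_t)(0,x)=\varepsilon(u_0,u_1,v_0,v_1)(x), & x\in\R^n,
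\end{cases}
\end{align}
where $n\geqslant1$, $p,q>1$, $\varepsilon>0$, and the coefficients
$b_1,b_2\in\mathcal{C}([0,\infty))\cap L^1([0,\infty))$ are nonnegative. Our aim
is to prove in a simple way the upper bounds for the lifespan that
Palmieri-Takamura established in \cite{PT}.

We begin with some background. For the single equation
$u_{tt}-\Delta u=|u|^p$ with $n\geqslant2$, arbitrarily small data may produce
blow-up when $p$ does not exceed the Strauss exponent; see
\cite{John,Sideris,YZ,Zhou} and the references therein, and \cite{TW} for the
lifespan in the critical case. A summable damping coefficient was included by
Lai-Takamura \cite{LT} in the subcritical case and by Wakasa-Yordanov
\cite{WYdamp} in the critical case.

The system \eqref{system} with $b_1=b_2=0$ was studied by Hidano-Yokoyama
\cite{HY} and by Ikeda-Sobajima-Wakasa \cite{ISW}. In terms of the quantities
\begin{align*}
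\Theta_1\doteq\frac{q+1+p^{-1}}{pq-1}-\frac{n-1}{2},\qquad
\Theta_2\doteq\frac{2+q^{-1}}{pq-1}-\frac{n-1}{2},
\end{align*}
blow-up is proved in \cite{ISW} for $\max\{\Theta_1,\Theta_2\}\geqslant0$, by
means of test functions built from Gauss hypergeometric functions. In \cite{PT}
the damped system is treated for $\max\{\Theta_1,\Theta_2\}>0$ by an iteration
argument. The undamped system is treated there for
$\max\{\Theta_1,\Theta_2\}=0$ by three further iteration arguments, which
combine the auxiliary functions of \cite{WY} with the slicing method of
\cite{AKT}. Slicing and specially designed test functions are still the usual
tools for critical problems of this type; see, for instance, \cite{KTW,ITW}.

Our proof rests on three short lemmas. The first one bounds from below the
averages of $\partial_t u$ and $v$ against all dilates of the eigenfunction of
Yordanov-Zhang \cite{YZ}. It uses the multiplier of \cite{LT}, and it is a
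variant of the comparison with $\cosh$ and $\sinh$ in \cite[Lemma 2.3]{WYdamp}.
The second one bounds an $L^r$ norm from below by all these averages at once. It
comes from the classical proof of Hardy's inequality for homogeneous kernels
(cf. \cite[Theorem 319]{HLP}). The closest predecessor of the resulting estimate
is the iteration frame of Takamura-Wakasa \cite{TW} for the single undamped
equation, which is derived, following \cite{YZ}, from the Radon transform. The
third lemma replaces the iteration by an estimate for a weighted supremum, a
device familiar from interior estimates for elliptic equations (cf.
\cite[Chapter 6]{GT}). All three lemmas are proved in full below.

We work with the same class of solutions as \cite{PT}.

\begin{defn}\label{def sol}
Let $u_0,v_0\in H^1(\R^n)$, $u_1,v_1\in L^2(\R^n)$ and $0<T\leqslant\infty$.
A pair $(u,v)$ is an \emph{energy solution} of \eqref{system} on $[0,T)$ if
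\begin{align*}
u,v\in\mathcal{C}([0,T),H^1(\R^n))\cap\mathcal{C}^1([0,T),L^2(\R^n)),\qquad
|\partial_t u|^p,\,|v|^q\in L^1_{\mathrm{loc}}([0,T)\times\R^n),
\end{align*}
and if, for both choices
\begin{align}\label{choices}
(w,w_0,w_1,b,H)=(u,u_0,u_1,b_1,|v|^q)\quad\mbox{and}\quad
(w,w_0,w_1,b,H)=(v,v_0,v_1,b_2,|\partial_t u|^p),
\end{align}
we have $w(0,\cdot)=\varepsilon w_0$ and
\begin{align}\label{weak form}
\int_{\R^n}\big(w_t(t,x)\phi(t,x)-\varepsilon w_1(x)\phi(0,x)\big)\,dx
+\int_0^t\!\!\int_{\R^n}\big(-w_s\phi_s+\nabla w\cdot\nabla\phi
+b\,w_s\phi\big)\,dx\,ds
=\int_0^t\!\!\int_{\R^n}H\phi\,dx\,ds
\end{align}
for all $\phi\in\mathcal{C}_0^\infty([0,T)\times\R^n)$ and $t\in[0,T)$.
\end{defn}

The first theorem concerns the subcritical case.

\begin{thm}\label{thm sub}
Let $u_0,v_0\in H^1(\R^n)$ and $u_1,v_1\in L^2(\R^n)$ be nonnegative and
supported in $B_R$, with $u_1\not\equiv0$ and $v_0\not\equiv0$. Let
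$0<\varepsilon\leqslant1$, and let $(u,v)$ be an energy solution of
\eqref{system} on $[0,T)$ with
\begin{align}\label{support}
\supp u,\ \supp v\subset\{(t,x)\in[0,T)\times\R^n:|x|\leqslant t+R\}.
\end{align}
If $\max\{\Theta_1,\Theta_2\}>0$, then $T$ is finite and
\begin{align*}
T\leqslant C\varepsilon^{-1/\max\{\Theta_1,\Theta_2\}},
\end{align*}
where $C$ depends only on $n,p,q,R,b_1,b_2,u_1,v_0$.
\end{thm}

The second theorem concerns the critical case, which occurs only for
$n\geqslant2$.

\begin{thm}\label{thm crit}
Let the data, $\varepsilon$ and $(u,v)$ be as in Theorem \ref{thm sub}. If
$\max\{\Theta_1,\Theta_2\}=0$, then $T$ is finite and
\begin{align}\label{lifespan crit}
T\leqslant
\begin{cases}
\exp\big(C\varepsilon^{-p(pq-1)}\big) & \mbox{if}\ \ \Theta_1=0,\\[2pt]
\exp\big(C\varepsilon^{-q(pq-1)}\big) & \mbox{if}\ \ \Theta_2=0,\\[2pt]
\exp\big(C\varepsilon^{-\frac{q}{q+1}(pq-1)}\big)
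& \mbox{if}\ \ \Theta_1=\Theta_2=0,
\end{cases}
\end{align}
where $C$ depends only on $n,p,q,R,b_1,b_2,u_1,v_0$.
\end{thm}

\begin{rem}
These statements contain the two main theorems of \cite{PT}. The critical result
is stated there only for $b_1=b_2=0$, and for weak solutions. Such solutions
have the regularity required in Definition \ref{def sol}, and they satisfy the
identity obtained from \eqref{weak form} by one more integration by parts. At
$t=0$ that identity gives the initial conditions, so the integration by parts
can be reversed. Hence they are energy solutions.
\end{rem}

The paper has the following structure. In Section \ref{sec averages} we estimate
the weighted averages of the solution, and in Section \ref{sec lower} we deduce
lower bounds for the nonlinear terms. In Section \ref{sec absorption} we turn
these bounds into an a priori estimate. Theorem \ref{thm sub} follows in Section
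\ref{sec sub} and Theorem \ref{thm crit} in Section \ref{sec crit}.

\subsection*{Notations}

We set $\kappa\doteq\frac{n-1}{2}$ and $B_R\doteq\{|x|\leqslant R\}$. By
$d\omega$ we denote the surface measure on $\mathbb{S}^{n-1}$ (the counting
measure if $n=1$). We write $f\lesssim g$, or $g\gtrsim f$, if $f\leqslant Cg$
with a constant $C>0$ that depends only on $n,p,q,R,b_1,b_2,u_1,v_0$. From now
on $(u,v)$ is a solution as in the theorems. We assume that $T>e$, since
otherwise there is nothing to prove.

\section{Lower bounds for the weighted averages}\label{sec averages}

As in \cite{YZ}, we consider the function
\begin{align*}
\Phi(x)\doteq\frac{1}{|\mathbb{S}^{n-1}|}
\int_{\mathbb{S}^{n-1}}e^{\omega\cdot x}\,d\omega .
\end{align*}
It satisfies $\Delta\Phi=\Phi$ and
\begin{align}\label{Phi}
1\leqslant\Phi(x)\leqslant C_n(1+|x|)^{-\kappa}e^{|x|}.
\end{align}
Indeed, $\Phi(x)$ is the mean of $\cosh(\omega\cdot x)$, so that
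$1\leqslant\Phi(x)\leqslant e^{|x|}$. Moreover, for $n\geqslant2$ and $x\neq0$,
\begin{align*}
e^{-|x|}\Phi(x)
=c_n\int_0^\pi e^{-|x|(1-\cos\varphi)}\sin^{n-2}\varphi\,d\varphi
\leqslant c_n\int_0^\infty e^{-2|x|\varphi^2/\pi^2}\varphi^{n-2}\,d\varphi
=c_n'|x|^{-\kappa}.
\end{align*}

For $0\leqslant\sigma<T$ we set
\begin{align*}
F(\sigma)\doteq\varepsilon+\int_0^\sigma\!\!\int_{\R^n}|v(s,x)|^q\,dx\,ds,\qquad
G(\sigma)\doteq\varepsilon
+\int_0^\sigma(\sigma-s)\int_{\R^n}|\partial_t u(s,x)|^p\,dx\,ds.
\end{align*}
By Definition \ref{def sol} and \eqref{support}, these functions are finite and
continuous.

\begin{lem}\label{lem averages}
For $0<\sigma\leqslant t<T$ we have
\begin{align*}
e^{-t/\sigma}\int_{\R^n}\partial_t u(t,x)\,\Phi(x/\sigma)\,dx\gtrsim F(\sigma),
\qquad
e^{-t/\sigma}\int_{\R^n}v(t,x)\,\Phi(x/\sigma)\,dx\gtrsim G(\sigma).
\end{align*}
\end{lem}

\begin{proof}
Let $\lambda\doteq1/\sigma$. For either choice in \eqref{choices}, put
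\begin{align*}
W(t)\doteq\int_{\R^n}w(t,x)\Phi(\lambda x)\,dx,\qquad
f(t)\doteq\int_{\R^n}H(t,x)\Phi(\lambda x)\,dx,\qquad
m(t)\doteq\exp\int_0^tb(s)\,ds.
\end{align*}
In \eqref{weak form} we take a test function equal to $\Phi(\lambda x)$ near
$[0,t]\times B_{t+R}$. In view of \eqref{support}, we find that $W'$ is locally
absolutely continuous and that $W''+bW'=\lambda^2W+f$ almost everywhere. Hence
$P\doteq mW'$ and $Q\doteq\lambda mW$ solve
\begin{align}\label{PQ}
P'=\lambda Q+mf,\qquad Q'=\lambda P+bQ.
\end{align}
The coefficients, the source and the initial values of this linear system are
nonnegative. So are its Picard approximations, and therefore $P,Q\geqslant0$. By
variation of constants,
\begin{align*}
\begin{pmatrix}P\\Q\end{pmatrix}(t)
=E(t)\begin{pmatrix}W'(0)\\ \lambda W(0)\end{pmatrix}
+\int_0^tE(t-s)\begin{pmatrix}mf\\bQ\end{pmatrix}(s)\,ds,\qquad
E(t)\doteq\begin{pmatrix}\cosh\lambda t&\sinh\lambda t\\
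\sinh\lambda t&\cosh\lambda t\end{pmatrix}.
\end{align*}
We drop nonnegative terms and use $1\leqslant m\leqslant e^{\|b\|_{L^1}}$. For
$t\geqslant\sigma$ this gives
\begin{align}
W'(t)&\gtrsim W'(0)\cosh\lambda t
+\int_0^\sigma\cosh\lambda(t-s)\,f(s)\,ds,\label{W'}\\
W(t)&\gtrsim W(0)\cosh\lambda t
+\int_0^\sigma\frac{\sinh\lambda(t-s)}{\lambda}\,f(s)\,ds.\label{W}
\end{align}
Since $\lambda\sigma=1$ and $e^{-\lambda t}\sinh\lambda(t-s)$ increases with
$t$, for $0\leqslant s\leqslant\sigma\leqslant t$ we have
\begin{align*}
e^{-\lambda t}\cosh\lambda(t-s)\geqslant\frac{1}{2e},\qquad
e^{-\lambda t}\,\frac{\sinh\lambda(t-s)}{\lambda}
\geqslant\frac{\sinh\lambda(\sigma-s)}{e\lambda}\geqslant\frac{\sigma-s}{e}.
\end{align*}
Finally, $\Phi\geqslant1$ implies $f\geqslant\int H\,dx$,
$W(0)\geqslant\varepsilon\int w_0\,dx$ and
$W'(0)\geqslant\varepsilon\int w_1\,dx$. As $\int u_1\,dx>0$ and
$\int v_0\,dx>0$, the lemma follows from \eqref{W'} with $w=u$ and from
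\eqref{W} with $w=v$.
\end{proof}

The equations, and in particular the damping terms, will not be used again.

\section{Lower bounds for the integrals of the nonlinear terms}\label{sec lower}

The next inequality allows us to use Lemma \ref{lem averages} for all $\sigma$
simultaneously.

\begin{lem}\label{lem Hardy}
Let $1<r<\infty$ and $L>0$, and let $w\in L^1(\R^n)$ vanish outside $B_L$. Then
\begin{align}\label{Hardy}
\int_0^\infty\bigg|\sigma^{-\kappa-1}e^{-L/\sigma}
\int_{\R^n}w(x)\Phi(x/\sigma)\,dx\bigg|^r d\sigma
\leqslant C_{n,r}\,L^{\kappa(r-2)}\int_{\R^n}|w(x)|^r\,dx.
\end{align}
\end{lem}

\begin{proof}
Let $x\in B_L$ and $\rho\doteq L-|x|$. From \eqref{Phi} and
$L/\sigma\leqslant(1+|x|/\sigma)(1+\rho/\sigma)$ we get
\begin{align}\label{kernel}
e^{-L/\sigma}\Phi(x/\sigma)
\leqslant C_n(\sigma/L)^{\kappa}(1+\rho/\sigma)^{\kappa}e^{-\rho/\sigma}.
\end{align}
Put $g(\rho)\doteq(L-\rho)^{n-1}\int_{\mathbb{S}^{n-1}}|w((L-\rho)\omega)|\,d\omega$
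for $0<\rho<L$, and $g(\rho)\doteq0$ for $\rho\geqslant L$. By \eqref{kernel}
and the substitution $\rho=\sigma z$, the absolute value on the left-hand side
of \eqref{Hardy} is at most
\begin{align*}
C_nL^{-\kappa}\int_0^\infty g(\sigma z)(1+z)^\kappa e^{-z}\,dz.
\end{align*}
By Minkowski's inequality, the $L^r(0,\infty)$ norm of this function of $\sigma$
is at most
\begin{align*}
C_nL^{-\kappa}\|g\|_{L^r(0,\infty)}\int_0^\infty z^{-1/r}(1+z)^\kappa e^{-z}\,dz,
\end{align*}
and the last integral converges because $r>1$. H\"older's inequality on each
sphere gives
$\|g\|_{L^r(0,\infty)}^r\leqslant(|\mathbb{S}^{n-1}|L^{2\kappa})^{r-1}\int|w|^r\,dx$,
and \eqref{Hardy} follows.
\end{proof}

The left-hand side of \eqref{Hardy} suggests our choice of functionals. We write
them in the logarithmic time $\tau\in[0,\log T)$:
\begin{align*}
\U(\tau)\doteq\int_{1/2}^{e^\tau}\big(\sigma^{-\kappa-1}F(\sigma)\big)^p\,d\sigma,
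\qquad
\V(\tau)\doteq\int_{1/2}^{e^\tau}\big(\sigma^{-\kappa-1}G(\sigma)\big)^q\,d\sigma.
\end{align*}
Both are increasing and of class $\mathcal{C}^1$. Since
$F,G\geqslant\varepsilon$, they satisfy
\begin{align}\label{initial}
\U(\tau)\geqslant\tfrac12\varepsilon^p,\qquad
\V(\tau)\geqslant\tfrac12\varepsilon^q.
\end{align}

\begin{prop}\label{prop lower}
For $1\leqslant t<T$ we have
\begin{align*}
\int_{\R^n}|\partial_t u(t,x)|^p\,dx\gtrsim t^{\kappa(2-p)}\,\U(\log t),\qquad
\int_{\R^n}|v(t,x)|^q\,dx\gtrsim t^{\kappa(2-q)}\,\V(\log t).
\end{align*}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem Hardy} to $(w,r)=(\partial_t u(t,\cdot),p)$ and to
$(w,r)=(v(t,\cdot),q)$ with $L=t+R$, so that $t\leqslant L\leqslant(1+R)t$.
Restrict the outer integral to $\frac12\leqslant\sigma\leqslant t$, where
$e^{-L/\sigma}\geqslant e^{-2R}e^{-t/\sigma}$, and use Lemma
\ref{lem averages}.
\end{proof}

\section{Absorption argument}\label{sec absorption}

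We first derive a closed system for $\U$ and $\V$. Let $0<h\leqslant1$,
$h\leqslant\tau<\log T$ and $t\doteq e^\tau$. In the integrals defining $F(t)$
and $G(t)$ we keep only the interval $te^{-h}\leqslant s\leqslant t$. Its length
is at least $ht/2$, and on it we have $t/e\leqslant s\leqslant t$ and
$\log s\geqslant\tau-h\geqslant0$. Hence Proposition \ref{prop lower} yields
\begin{align*}
F(t)\gtrsim h\,t^{1+\kappa(2-q)}\,\V(\tau-h),\qquad
G(t)\gtrsim h^2\,t^{2+\kappa(2-p)}\,\U(\tau-h).
\end{align*}
Now $\U'(\tau)=t\,(t^{-\kappa-1}F(t))^p$ and
$\V'(\tau)=t\,(t^{-\kappa-1}G(t))^q$. Using $h\geqslant h^2$, we obtain
\begin{align}
\U'(\tau)&\gtrsim h^{2p}e^{\alpha\tau}\,\V(\tau-h)^p,
&\alpha&\doteq1-\kappa p(q-1),\label{ODI U}\\
\V'(\tau)&\gtrsim h^{2q}e^{\beta\tau}\,\U(\tau-h)^q,
&\beta&\doteq1+q-\kappa q(p-1),\label{ODI V}
\end{align}
with constants independent of $h$ and $\tau$. The quantities $\Theta_1$ and
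$\Theta_2$ enter through the identities
\begin{equation}\label{exponents}
\begin{split}
\alpha+p\beta&=pq+p+1-\kappa p(pq-1)=p(pq-1)\Theta_1,\\
\beta+q\alpha&=2q+1-\kappa q(pq-1)=q(pq-1)\Theta_2.
\end{split}
\end{equation}
The rest of the proof uses only \eqref{initial}--\eqref{exponents}. These
relations are invariant under the exchange
\begin{align}\label{symmetry}
(\U,p,\alpha,\Theta_1)\longleftrightarrow(\V,q,\beta,\Theta_2).
\end{align}

The following lemma takes the place of the iteration procedure.

\begin{lem}\label{lem sup}
Let $\gamma>1$, $\theta\geqslant0$ and $c,\mu,N,S>0$, and put
$K(\ell)\doteq\ell^\mu\min\{1,\ell\}^N$. Let $f:[0,S]\to(0,\infty)$ be a bounded
function such that
\begin{align*}
f(\tau+\ell)\geqslant c\,e^{\theta\tau}K(\ell)f(\tau)^\gamma
\qquad\mbox{whenever}\ \ 0\leqslant\tau<\tau+\ell\leqslant S.
\end{align*}
Then
\begin{align*}
e^{\theta\tau}K(S-\tau)f(\tau)^{\gamma-1}
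\leqslant c^{-1}2^{(\mu+N)\gamma/(\gamma-1)}
\qquad\mbox{for}\ \ 0\leqslant\tau<S.
\end{align*}
\end{lem}

\begin{proof}
Denote the left-hand side by $Z(\tau)$, and let $M\doteq\sup_{[0,S)}Z$. Then
$0<M<\infty$. Given $\tau\in[0,S)$, take $\ell\doteq(S-\tau)/2$. Since
$\theta\geqslant0$ and $K(\ell)\geqslant2^{-(\mu+N)}K(2\ell)$, we have
\begin{align*}
M\geqslant Z(\tau+\ell)
\geqslant e^{\theta\tau}K(\ell)
\big(c\,e^{\theta\tau}K(\ell)f(\tau)^\gamma\big)^{\gamma-1}
\geqslant c^{\gamma-1}2^{-(\mu+N)\gamma}Z(\tau)^\gamma.
\end{align*}
Taking the supremum over $\tau$, we get
$M\geqslant c^{\gamma-1}2^{-(\mu+N)\gamma}M^\gamma$, which is the assertion.
\end{proof}

\begin{prop}\label{prop apriori}
Let $1\leqslant S<\log T$ and $0\leqslant\tau\leqslant S-1$. Then
\begin{align}
(S-\tau)\big(\varepsilon e^{\Theta_1\tau}\big)^{p(pq-1)}&\lesssim1
\qquad\mbox{if}\ \ \Theta_1\geqslant0,\label{apriori 1}\\
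(S-\tau)\big(\varepsilon e^{\Theta_2\tau}\big)^{q(pq-1)}&\lesssim1
\qquad\mbox{if}\ \ \Theta_2\geqslant0.\label{apriori 2}
\end{align}
\end{prop}

\begin{proof}
By \eqref{symmetry} it suffices to prove \eqref{apriori 1}. Let
$\theta\doteq\alpha+p\beta=p(pq-1)\Theta_1\geqslant0$. Consider any
$\tau,\ell,h,s$ with
\begin{align}\label{parameters}
0\leqslant\tau<\tau+\ell\leqslant S,\qquad h=\tfrac16\min\{1,\ell\},\qquad
\tau+\tfrac{\ell}{2}\leqslant s\leqslant\tau+\ell.
\end{align}
We integrate \eqref{ODI V} over $[s-2h,s-h]$. Since $s-3h\geqslant\tau$ and $\U$
is increasing, this gives
\begin{align*}
\V(s-h)\gtrsim h^{2q+1}e^{\beta s}\,\U(\tau)^q.
\end{align*}
By \eqref{ODI U} it follows that
$\U'(s)\gtrsim h^{p(2q+3)}e^{\theta s}\,\U(\tau)^{pq}$. Integrating over
$\tau+\frac\ell2\leqslant s\leqslant\tau+\ell$, we find
\begin{align*}
\U(\tau+\ell)\gtrsim e^{\theta\tau}\,\ell\,\min\{1,\ell\}^{p(2q+3)}\,\U(\tau)^{pq}.
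\end{align*}
The function $\U$ is positive and bounded on $[0,S]$, so Lemma \ref{lem sup}
applies with $\gamma=pq$, $\mu=1$ and $N=p(2q+3)$. For $S-\tau\geqslant1$ it
gives $e^{\theta\tau}(S-\tau)\,\U(\tau)^{pq-1}\lesssim1$. Together with
\eqref{initial}, this proves \eqref{apriori 1}.
\end{proof}

\section{Conclusion of the proof of Theorem \ref{thm sub}}\label{sec sub}

Let $\Theta\doteq\max\{\Theta_1,\Theta_2\}>0$ and $1\leqslant S<\log T$.
Proposition \ref{prop apriori} with $\tau=S-1$ gives
$\varepsilon e^{\Theta(S-1)}\lesssim1$, that is,
$e^S\lesssim\varepsilon^{-1/\Theta}$. Letting $S\uparrow\log T$, we conclude
that $T\lesssim\varepsilon^{-1/\Theta}$. \qed

\section{Critical case}\label{sec crit}

We now prove Theorem \ref{thm crit}. As before, it is enough to bound an
arbitrary $S\in[1,\log T)$.

\subsection{Case $\Theta_1=0$ or $\Theta_2=0$}

We take $\tau=0$ in Proposition \ref{prop apriori}. This gives
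$S\lesssim\varepsilon^{-p(pq-1)}$ if $\Theta_1=0$ and
$S\lesssim\varepsilon^{-q(pq-1)}$ if $\Theta_2=0$, which proves the first two
estimates in \eqref{lifespan crit}.

\subsection{Case $\Theta_1=\Theta_2=0$}

Since $pq\neq1$, the identities \eqref{exponents} force $\alpha=\beta=0$. We can
therefore gain a factor $\ell$ in both integrations. Let $\tau,\ell,h,s$ be as
in \eqref{parameters}. We integrate \eqref{ODI U} over $[\tau+h,s-h]$, an
interval of length at least $\ell/6$, and obtain
\begin{align*}
\U(s-h)\gtrsim\ell\,h^{2p}\,\V(\tau)^p.
\end{align*}
By \eqref{ODI V} it follows that
$\V'(s)\gtrsim\ell^qh^{2q(p+1)}\,\V(\tau)^{pq}$. Integrating in $s$, we find
\begin{align*}
\V(\tau+\ell)\gtrsim\ell^{q+1}\min\{1,\ell\}^{2q(p+1)}\,\V(\tau)^{pq}.
\end{align*}
Lemma \ref{lem sup} with $\gamma=pq$, $\theta=0$, $\mu=q+1$ and $N=2q(p+1)$
gives $S^{q+1}\,\V(0)^{pq-1}\lesssim1$. By \eqref{initial} we conclude that
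$S\lesssim\varepsilon^{-\frac{q}{q+1}(pq-1)}$. This is the last estimate in
\eqref{lifespan crit}, and Theorem \ref{thm crit} is proved. \qed

\subsection{Final remarks}

\subsubsection{Comparison with other proofs}

In the critical case, both \cite{ISW} and \cite{PT} test the equations against
weights tuned to the exponents: hypergeometric functions in \cite{ISW}, and
superpositions of the functions $\Phi(\lambda x)$ in \cite{PT}. These weights
must be estimated sharply near the light cone. H\"older's inequality then loses
a power of $\log t$, which is compensated by a separate logarithmic lower bound,
and the weights change from one critical case to another.

In Lemma \ref{lem Hardy}, the average at each scale is raised to the power $r$
\emph{before} the scales are summed, and no logarithm is lost. For this reason
the system \eqref{ODI U}--\eqref{ODI V} holds for all $p,q>1$, and the trivial
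bound \eqref{initial} is the only starting estimate that is needed. All that
remains of the slicing method of \cite{AKT} is the free parameter $h$. Like
\cite{PT}, we use the pointwise sign of the data, whereas \cite{ISW} assumes
smooth data whose initial velocities have positive integrals.

\subsubsection{Damping coefficients that change sign}

Theorems \ref{thm sub} and \ref{thm crit} remain true without the assumption
$b_1,b_2\geqslant0$. In the proof of Lemma \ref{lem averages}, write
$b=b^+-b^-$ with $b^\pm\doteq\max\{\pm b,0\}$, and take
$m(t)\doteq\exp\int_0^tb^+(s)\,ds$. Then \eqref{PQ} becomes
\begin{align*}
P'=\lambda Q+mf+b^-P,\qquad Q'=\lambda P+b^+Q.
\end{align*}
The coefficients are still nonnegative, so $P,Q\geqslant0$, and the terms $b^-P$
and $b^+Q$ can be dropped as before. For the single equation with nonlinearity
$|u|^p$, Liu-Wang \cite{LW} treated coefficients of either sign by a change of
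variable.

\end{document}
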